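# 4-soliton solutions in the Novikov-Veselov hierarchy

Claude

*Autonomous unpublished manuscript*

Starting from the 2-solitary wave solution of the Novikov-Veselov (NV) equation found by Nickel and Schürmann, we examine how many directions a linear superposition can contain. We show that higher equations of the NV hierarchy, already at fifth order, have real bounded solutions that are sums of four sech² solitons with four different directions. For the NV equation itself we determine all real sums of solitary waves of arbitrary profile. They have at most two directions, whereas bounded complex sums can have three.

**KEY WORDS:** Linear superposition; line soliton; Novikov-Veselov hierarchy; commuting operators.

**PACS:** 02.30.Ik, 02.30.Jr

## 1. Introduction

We study the NV equation in real variables $x,y$ (Nizhnik 1980; Veselov and Novikov 1984),

$$2U_t+U_{xxx}+U_{yyy}+3(UV)_x+3(UW)_y=0,\qquad V=\partial_y^{-1}U_x,\quad W=\partial_x^{-1}U_y, \tag{1}$$

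and its hierarchy. All integrals start at $-\infty$. Using a method of Yuanxi and Jiashi (2005), Nickel and Schürmann (2005) found sums of two sech² waves that solve Eq. (1). They conjectured that multi-solitary waves arise in this way for certain equations built from equations with a common type of solitary wave.

For the elliptic version of Eq. (1), Basalaev et al. (2009) obtained 2-soliton sums. Dubrovsky and Topovsky (2011) obtained sums of arbitrarily many solitons, all but one of them parallel and at rest. Thus all these sums have only two directions. Two-term superpositions for the BKP hierarchy were given by Hao and Lou (2021).

In Section 2 we confirm the conjecture with four directions. To our knowledge these are the first real nonsingular superpositions of solitons with more than two directions in the hierarchy. In Section 3 we settle the real problem for Eq. (1), and this shows that order five is the lowest possible.

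## 2. 4-soliton solutions of higher NV equations obtained by linear superposition

Let $\Omega$ be a real odd polynomial and $\partial=\partial_x$. Define a differential operator $B$ in $\partial$ by

$$B_y=(BU\partial^{-1}-\partial^{-1}UB)_+,\qquad B\to\Omega(\partial)/\partial\quad(y\to-\infty). \tag{2}$$

Here $\partial^{-1}$ is the formal inverse and $(\cdot)_+$ is the differential part. The right side has order at most $\operatorname{ord}B-2$, so Eq. (2) fixes the coefficients of $B$ uniquely, from the top down. Define $\bar B$ by exchanging $x$ and $y$. The equations of the hierarchy are

$$2U_t+K_\Omega=0,\qquad K_\Omega=(B[U])_x+(\bar B[U])_y. \tag{3}$$

They express the compatibility of $H\psi=0$, where $H=\partial_x\partial_y+U$, with $2\psi_t+B\psi_x+\bar B\psi_y=0$.

Write $K_N$ for $K_\Omega$ with $\Omega=\xi^N$. Then $K_1=U_x+U_y$, the case $N=3$ is Eq. (1), and

$$K_5=\big[U_{xxxx}+5(VU_x)_x+5U(V_{xx}+V^2+Z)\big]_x+(x\leftrightarrow y),\qquad Z=\partial_y^{-1}(UV)_x. \tag{4}$$

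If $\partial_x^{-1}$ and $\partial_y^{-1}$ are identified, then $V=U$, $Z=U^2$, and each half of $K_5$ is the fifth-order KdV flow. Hence Eq. (4) is of the kind envisaged in the conjecture.

**Theorem 1.** *Let $n\ge1$ be an integer such that $q=2n+1$ is not a square. Let $\kappa>0$ and $c\in\mathbb R$, and suppose that $P(\xi)=\Omega(\xi)-c\xi$ satisfies*

$$P(2j\kappa)=0\quad(1\le j\le n),\qquad P\big(2\kappa(1+\sqrt q)\big)+P\big(2\kappa(1-\sqrt q)\big)=0. \tag{5}$$

*Put $s=\kappa(x+y-ct)$ and $r=\kappa\sqrt q\,(x-y)$. Then*

$$U=n(n+1)\kappa^2\Big[\operatorname{sech}^2s+\frac1q\operatorname{sech}^2r\Big]-4n\kappa^2\big[\operatorname{sech}^2(s+r)+\operatorname{sech}^2(s-r)\big] \tag{6}$$

*solves Eq. (3), and so does each of its four terms.*

As a potential, (6) belongs to the deformed $BC_2$ Calogero-Moser family (Chalykh et al. 1999, 2003; Sergeev and Veselov 2004). We have chosen half-period shifts and one non-integer multiplicity so that it has no real poles but still has an integral of odd order.

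Intertwiners of the type used below were studied by Ioffe et al. (2006). Constructing integrals from gluing conditions is an idea of Chalykh and Veselov (1990); see Berest and Chalykh (2020) for rational potentials with non-integer multiplicities. The proof uses none of their results.

**Proof.** Since $2U_t=-cK_1$, we must show $K_P=0$. By scaling and translation we take $\kappa=1$ and $t=0$.

*Step 1. An intertwining relation.* Put

$$S=\operatorname{sech}^2,\quad S_\pm=S(s\pm r),\quad T_\pm=\tanh(s\pm r),\quad \partial_\pm=\partial_s\mp q\partial_r,\quad \nu=1-q,\quad g=n(n+1).$$

We have $\partial_x\partial_y=\Delta:=\partial_s^2-q\partial_r^2$ and $H=H_0+2\nu(S_++S_-)$, where

$$H_0=L_1-qL_2,\qquad L_1=\partial_s^2+gS(s),\qquad L_2=\partial_r^2-gq^{-2}S(r).$$

We claim that $HD=DH_0$ for

$$D=\partial_+\partial_--\nu T_+\partial_--\nu T_-\partial_++\nu^2T_+T_-+h,\qquad h=g\,[S(s)+S(r)].$$

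We use the relations

$$[\Delta,T_\pm]=2S_\pm\partial_\pm-2\nu S_\pm T_\pm,\qquad [H_0-\Delta,\partial_+\partial_-]=-[\Delta,h],\qquad \nu(1+q)=-4g.$$

All derivatives in $HD-DH_0$ then cancel. What remains is $\nu g$ times

$$-8S_+S_-+2(S_++S_-)[S(s)+S(r)]+(T_++T_-)S'(s)+(T_+-T_-)S'(r).$$

Let $\alpha=\tanh s$ and $\beta=\tanh r$. By the addition theorem for $\tanh$, this expression is $4S(s)S(r)(1-\alpha^2\beta^2)^{-2}$ times

$$-2(1-\alpha^2)(1-\beta^2)+(1+\alpha^2\beta^2)(2-\alpha^2-\beta^2)-(\alpha^2+\beta^2)(1-\alpha^2\beta^2)=0.$$

This proves the claim.

*Step 2. Elements of the kernel of $D$.* In the sector $s>r>0$ all coefficients are power series in $X=e^{-2(s-r)}$ and $Y=e^{-2r}$. The constant term of $D$ has the symbol

$$d(k)=(k_1-\nu)^2-q^2k_2^2.$$

For irrational $k_1,k_2$ there is a unique formal series $\psi_k=e^{k_1s+k_2r}(1+\dots)$ in $X,Y$ with $L_i\psi_k=k_i^2\psi_k$ for $i=1,2$. It is the product of a series in $e^{-2s}$ and a series in $e^{-2r}$. Its $H_0$-eigenvalue is $E(k)=k_1^2-qk_2^2$.

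For irrational $\theta$ and either sign, consider

$$k=\big(\theta+1,\ \pm(\theta/q+1)\big),\qquad k'=\big(\theta-1,\ \pm(\theta/q-1)\big). \tag{7}$$

Then $d(k)=0$ and $d(k')=4(q-1)(\theta-1)\neq0$. For integers $i,j$,

$$\tfrac14\big[E(k_1-2i,k_2-2j)-E(k)\big]=-\theta(i\mp j)-(i\mp qj)+i^2-qj^2.$$

This vanishes only if $j=\pm i$ and $i\in\{0,1\}$, that is, only at the exponents $k$ and $k'$.

Choose a constant $C$ so that, for $\chi=\psi_k-C\psi_{k'}$, the series $D\chi$ has no term with exponent $k'$. It has no term with exponent $k$ either. By Step 1, $HD\chi=E(k)D\chi$, so any lowest-degree term of $D\chi$ would have exponent $k$ or $k'$. Hence $D\chi=0$.

*Step 3. A polynomial with $f(k)=f(k')$.* Put $\mu(z)=\prod_{j=-n}^n(z-j)$ and

$$G_0(k)=3k_1^2-q(q+2)k_2^2+\frac{(q-1)(3q^2+6q-1)}{2q},\qquad G_1(k)=d(k)\,d(-k).$$

Both $G_0$ and $G_1$ are even in $k_1$ and in $k_2$, and $G_1$ vanishes at both points (7). At the first point $G_0(k)=\frac{2(q-1)}q(\theta-n)(\theta-n-1)$, so

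$$\mu(k_1)G_0(k)=\frac{2(q-1)}q\prod_{j=-n-1}^{n+1}(\theta+j).$$

This is odd in $\theta$. Since $k'(\theta)=-k(-\theta)$, the odd polynomial $\mu G_0$ takes the same value at $k$ and $k'$.

On the cone $k_1=z$, $qk_2^2=z^2$, the polynomials $G_0$ and $G_1$ have degrees one and two in $z^2$. By (5), $\mu(z)$ divides $P(2z)$. Therefore, on the cone,

$$P(2z)=\mu(z)\big[b(z^2)G_1+b_0G_0+b_1\big]$$

with a polynomial $b$ and constants $b_0,b_1$. Define

$$f(k)=\mu(k_1)\,G(k_1^2,k_2^2),\qquad G=b(k_1^2)G_1+b_0G_0.$$

Then $f(k)=f(k')$ for all pairs (7).

For $\theta=\sqrt q$ both points lie on the cone, with $z=\sqrt q\pm1$. The last condition in (5) thus gives $b_1[\mu(\sqrt q+1)-\mu(\sqrt q-1)]=0$. These two values of $\mu$ are nonzero because $\sqrt q$ is irrational. Their ratio is

$$\frac{(\sqrt q+n)(\sqrt q+n+1)}{(\sqrt q-n)(\sqrt q-n-1)}\ne1.$$

Hence $b_1=0$, and $f=P(2z)$ on the cone.

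*Step 4. An operator commuting with $H$.* With $T=\tanh s$, the Darboux chain

$$M=(\partial_s-nT)\cdots(\partial_s-T)\,\partial_s\,(\partial_s+T)\cdots(\partial_s+nT)$$

commutes with $L_1$, and $M\psi_k=\mu(k_1)\psi_k$. So $F=M\,G(L_1,L_2)$ commutes with $H_0$, and $F\chi=f(k)\chi$ by Step 3.

The operator $D$ is monic of order two in $\partial_s$. We may therefore divide, $DF=ID+R$, with $R$ of order at most one in $\partial_s$. The coefficients of $I$ and $R$ are polynomials in $\tanh s$, $\tanh r$ and $T_\pm$.

Now $R\chi=0$ for every $\chi$ of Step 2. Suppose $R\ne0$, and take a lowest-degree term of its expansion in $X,Y$. The symbol of this term vanishes on both lines of $d(k)=0$. Its degree in $k_1$ is at most one, so it is zero, a contradiction.

Thus $DF=ID$. It follows that $[H,I]D=D[H_0,F]=0$, and so $[H,I]=0$.

The four crests cut the plane into eight sectors. At infinity in each sector, $F$ tends to $f(\partial_s,\partial_r)$ and $D$ tends to a nonzero operator with constant coefficients. Hence $I$ also tends to $f(\partial_s,\partial_r)$.

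*Step 5. The evolution equation.* Call two operators congruent if they differ by a left multiple of $H$. Each operator is congruent to exactly one operator without mixed derivatives in $x,y$. In particular

$$I\equiv B\partial_x+\bar B\partial_y+v,$$

where $B$ involves only $\partial_x$, $\bar B$ involves only $\partial_y$, and $v$ is a function. By Steps 3 and 4, $B\partial_x\to P(\partial_x)$ as $y\to-\infty$, and $\bar B\partial_y\to P(\partial_y)$ as $x\to-\infty$. Furthermore

$$HB\partial\equiv J:=\partial B_y\partial-\partial BU+UB\partial.$$

With the analogous operator $\bar J$, the congruence $HI=IH\equiv0$ becomes

$$J+\bar J+v_y\partial_x+v_x\partial_y+v_{xy}=0. \tag{8}$$

So $J$ has order at most one, and

$$\partial^{-1}J\partial^{-1}=B_y-BU\partial^{-1}+\partial^{-1}UB$$

has negative order. This is Eq. (2) for the polynomial $P$.

The formal adjoint $B^*$ satisfies the same equation with the same limit, so $B^*=B$. Then $\partial^{-1}J\partial^{-1}$ is self-adjoint, which forces its coefficient of $\partial^{-1}$ to vanish. Thus $J$ is the function $J[1]=-(B[U])_x$. Likewise $\bar J=-(\bar B[U])_y$. Equation (8) now gives $v_x=v_y=0$ and $K_P=0$.

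Finally, translate to infinity along the crest of one term $U_j$ of (6). The operator $I$ converges to an operator that commutes with $\partial_x\partial_y+U_j$ and tends to $f(\partial_s,\partial_r)$ on both sides of the crest. Step 5 applies to it, so $U_j$ solves Eq. (3). ∎

As an example take $n=1$ and $\Omega=\xi^3-\varepsilon\xi^N$, with any odd $N\geq5$ and any $\varepsilon>0$. The conditions (5) reduce to

$$\varepsilon(2\kappa)^{N-3}\big[(1+\sqrt3)^N+(1-\sqrt3)^N-2\big]=18,\qquad c=\frac{\Omega(2\kappa)}{2\kappa},$$

and can always be met. For $N=5$ we find that

$$2U_t+K_3-\varepsilon K_5=0$$

has the 4-soliton solution

$$U=\kappa^2\Big[2\operatorname{sech}^2s+\tfrac23\operatorname{sech}^2r-4\operatorname{sech}^2(s+r)-4\operatorname{sech}^2(s-r)\Big], \tag{9}$$

$$s=\kappa\Big(x+y-\tfrac{88}{25}\kappa^2t\Big),\qquad r=\sqrt3\,\kappa(x-y),\qquad \kappa^2=\frac{3}{100\,\varepsilon}.$$

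## 3. All real superpositions of solitary waves of the NV equation

We call $m f(x+my-ct)$ a *solitary wave of slope $m$* if $m\ne0$ and $c$ are real, $f\not\equiv0$ is real and smooth, and $f,f',f'',f'''$ tend to zero at $\pm\infty$. For such a wave $V=f$ and $W=m^2f$, so Eq. (1) reads

$$-2cf'+(1+m^3)(f'''+6ff')=0.$$

For $m=-1$ this means that $c=0$ and $f$ is arbitrary. For $m\ne-1$ it gives the *solitons*

$$f(\xi)=2\kappa^2\operatorname{sech}^2(\kappa\xi+\delta),\qquad c=2(1+m^3)\kappa^2.$$

**Theorem 2.** *A sum of at least two solitary waves with pairwise different $(m,c)$ solves Eq. (1) if and only if it has exactly two terms, each term is a solution, and the two slopes are opposite.*

**Proof.** *Step 1. Reduction.* Following one wave to infinity in a generic direction of space-time shows that it is itself a solution. The remaining terms of Eq. (1) give

$$\sum_{i\ne j}\gamma_{ij}f_i'f_j=0,\qquad \gamma_{ij}=(m_i+m_j)(1+m_i^2m_j). \tag{10}$$

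This proves sufficiency.

Suppose several waves share a slope $m$. Then $m\neq-1$, and going to infinity along their crests gives $(\sum_{i<j}f_if_j)'=0$ for these waves. This is impossible, because they are positive and decay. So all slopes differ.

Assume from now on that the sum is not a pair with opposite slopes. Put $t=0$ and $\xi_j=x+m_jy$. The wave of slope $-1$, if present, has the index $0$.

*Step 2. Continuation to $\mathbb C^2$.* If $f_0$ is present, some soliton $i$ has $m_i\ne\pm1$, so $\gamma_{i0}\ne0$. For fixed real $x-y$, Eq. (10) is meromorphic in $y$. At a pole $\xi_i=\zeta$ of $f_i$, the coefficient of the triple pole gives

$$\gamma_{i0}f_0(x-y)=-\sum_{j\ne0,i}\gamma_{ij}f_j(\xi_j)\Big|_{\xi_i=\zeta}$$

for all real $x-y$ outside a discrete set. Hence $f_0$ is a linear combination of shifted sech² functions, and some $\gamma_{ij}$ on the right is nonzero.

Whether or not $f_0$ is present, we conclude the following.

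- There are two solitons whose slopes are not opposite.
- Every $f_j$ is meromorphic, and its poles are non-real and come in conjugate pairs.
- Each principal part has the form $-2e(\xi-\zeta)^{-2}$. We call $e\neq0$ the *charge* of the pole line $\xi_j=\zeta$. Solitons have charge $1$.

*Step 3. Relations at a crossing of pole lines.* Move the crossing to the origin. The part of Eq. (10) of degree $-5$ is

$$\sum_{i\ne j}\gamma_{ij}e_ie_j\,\xi_i^{-3}\xi_j^{-2}=0, \tag{11}$$

where the sum runs over the lines through the crossing. Single out one line, of slope $a\ne-1$, and put $u_j=1/(m_j-a)$ for the others. At $y=1$, the coefficients of $(x+a)^{-3}$ and $(x+a)^{-2}$ give

$$\sum_j e_j(1+2au_j)\big[(1+a^3)u_j+a^2\big]=0,\qquad \sum_j e_j(1+2au_j)\big[(1+a^3)u_j^2-a\big]=0.$$

Two linear combinations of these are

$$\sum_j e_ju_j(1+au_j)(1+2au_j)=0, \tag{12}$$

$$\sum_j e_j(1+2au_j)^2\lambda(u_j)=0,\qquad \lambda(u)=(1-a^3)u-a^2. \tag{13}$$

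Equation (12) is the first locus equation of Chalykh et al. (1999). A term of (12) vanishes only if $m_j=-a$. Hence *a crossing on a line of slope $a\neq-1$ cannot contain exactly one line of slope different from $\pm a$.*

If $a=1$, the wave $f_0$ does not contribute to (13), and every other line contributes a negative term. By Step 2 there are at least two solitons, and their pole lines cross. So no soliton has slope $1$.

*Step 4. A reflection symmetry.* Now put $s=x+y$, $r=x-y$ and $\rho_j=(1-m_j)/(1+m_j)$. Then $\xi_j$ is proportional to $s+\rho_jr$, and $\rho_j\ne0$ for all solitons. We claim:

*If $f_0$ has a pole $\zeta$ of charge $e_0\notin(0,\infty)$, then the reflection $r\mapsto2\zeta-r$ permutes the pole lines of the solitons.*

Move a crossing on the line $r=\zeta$ to the origin. Let $\phi=2\sum\log(s+\rho_jr)$, summed over the soliton lines through it. Each wave $-2e_jm_j\xi_j^{-2}$ is a stationary solution of Eq. (1), and by (11) so is their sum. In terms of $\phi$ this says

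$$(\partial_s^2-\partial_r^2)(2\partial_s^3+6\partial_s\partial_r^2)\phi+6(\phi_{ss}^2-\phi_{rr}^2)_s+12\big((\phi_{ss}-\phi_{rr})\phi_{sr}\big)_r+48e_0\Big(\frac{\phi_{srr}}{r^2}-\frac{\phi_{sr}}{r^3}\Big)=0.$$

Suppose $l$ is the least odd number with $\sum\rho_j^l\ne0$. The part of $\phi$ that is odd in $r$ then begins with a nonzero multiple of $(r/s)^l$. Only $-6\phi_{srrrr}$ and the last term contribute to the power $r^{l-4}$, and they give

$$l(l-2)\big[(l-1)(l-3)-8e_0\big]=0.$$

Since $e_0\neq0$, this forces $e_0>0$, contrary to the assumption.

So all odd power sums vanish, and the $\rho_j$ at the crossing come in pairs $\pm\rho$. Every pole line of a soliton meets $r=\zeta$, and the claim follows.

*Step 5. The nearest poles.* Let $O\in\mathbb R^2$ be the intersection of the crests of two solitons with non-opposite slopes. Consider the plane $(x,y)=O+i(X,Y)$ with $X,Y$ real.

Call a wave *visible* if it has a pole with real part $\xi_j(O)$, and let $h_j>0$ be the least modulus of the imaginary part of such a pole. Each visible wave defines a strip $|X+m_jY|\le h_j$ whose interior is free of its poles.

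The intersection of the strips is a bounded centrally symmetric polygon. It has an edge on a soliton line $\ell$: $X+aY=h$, with $h>0$ and $a\ne\pm1$. The points of $\ell$ that lie in all strips of slope different from $\pm a$ form a bounded segment $Y_-\le Y\le Y_+$ with $Y_-<Y_+$.

At least one pole line of slope $m\ne\pm a$ passes through each end of this segment. At the upper end such a line satisfies

$$|h+(m-a)Y_+|\ge|h+(m-a)Y_-|.$$

With $u=1/(m-a)$ this means $u\ge u_*:=-(Y_++Y_-)/2h$. At the lower end, likewise, $u\le u_*$.

The linear function $\lambda$ does not change sign on at least one of these two half-lines. Let $Q$ be the corresponding end. If all lines of slope different from $\pm a$ through $Q$ had positive charge, Eq. (13) would give $\lambda(u_j)=0$ for each of them. There would then be exactly one such line, contrary to Step 3. Hence $Q$ lies on a pole line of $f_0$ to which Step 4 applies.

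Put $\sigma=X+Y$ and $\tau=X-Y$, so that $|\tau(Q)|=h_0$. The pole lines of a visible soliton are

$$\sigma+\rho_j\tau\in w_j(2\mathbb Z+1),\qquad w_j=2h_j/|1+m_j|.$$

By Step 4, the reflection $\tau\mapsto2\tau(Q)-\tau$ maps them onto the pole lines of a visible partner. The partner has parameter $-\rho_j$ and slope $1/m_j$. Comparing the two families shows that partners have the same $w_j$ and that $\rho_jh_0\in w_j\mathbb Z$. Hence $|\rho_j|h_0\ge w_j$.

Since $1/a\ne\pm a$, the point $Q$ lies in the strips of both the soliton of $\ell$ and its partner. For this pair, therefore, $|\sigma(Q)|+|\rho|h_0\le w$, which forces $\sigma(Q)=0$.

In every pair of partners at least one slope differs from $\pm a$, and the corresponding strip contains $Q$. So $|\rho_j|h_0\le w_j$, and hence $w_j=|\rho_j|h_0$ for all visible solitons.

Take the pair with the least $w_j$. The point $(\sigma,\tau)=(w_j,0)$ lies on exactly two pole lines, of slopes $m_j$ and $1/m_j\ne-m_j$. This contradicts Step 3. ∎

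Reality is essential in Theorem 2. Let real numbers $k_j,p_j$ ($j=1,2,3$) satisfy

$$\sum k_j=\sum p_j=\sum k_jp_j=0,\qquad k_1k_2k_3=-p_1p_2p_3\ne0,$$

for instance $k=(1,2,-3)$ and $p=(3/10)^{1/3}(5,-4,-1)$. Then

$$U=\sum_{j=1}^3 2k_jp_j\operatorname{sech}^2\theta_j,\qquad \theta_j=k_jx+p_jy-2(k_j^3+p_j^3)t+\frac{i\pi}6, \tag{14}$$

is a smooth bounded complex solution of Eq. (1) with three different real directions. As a potential, (14) is of the type found by Hietarinta (1998).

To verify this, put $S_j=\operatorname{sech}^2\theta_j$. Each term is a solution, and the coefficient of $S_i'S_j$ in the cross terms is $12(k_ip_j+k_jp_i)(k_i^2k_j+p_i^2p_j)$. If $l$ is the third index, then

$$k_ip_j+k_jp_i=2k_lp_l,\qquad k_i^2k_j+p_i^2p_j=k_1k_2k_3\Big(\frac{k_i}{k_l}-\frac{p_i}{p_l}\Big).$$

So the coefficient equals $-24k_1k_2k_3(k_ip_j-k_jp_i)$. The last factor has the same nonzero value for the three cyclic pairs $(i,j)$. The cross terms are thus a multiple of $\det(1,S_j,S_j')_{j=1,2,3}$.

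The constraints give $\sum\theta_j=i\pi/2$. Since $S_j=-\sinh^{-2}(\theta_j-i\pi/2)$, the determinant vanishes by the degenerate addition theorem for the Weierstrass function.

## 4. Summary and concluding remarks

For the NV equation, real solitary waves can be superposed only in pairs with opposite slopes. These pairs include the real solutions of Nickel and Schürmann, and the widths and phases of the two waves are independent. With complex phases, three solitons can be superposed.

Adding a higher flow, of any odd order and with an arbitrarily small negative coefficient, produces a real superposition of four solitons with four directions. Every equation (3) of order three reduces to Eq. (1) by a change of frame and a rescaling of time. Therefore five is the lowest order at which more than two directions occur for real solitary waves.

We have not determined whether some higher equation admits a real nonsingular superposition with exactly three directions, or with more than four.
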